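\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title[Farey maps of Coxeter polytopes]{Farey maps of hyperbolic Coxeter
polytopes and an application to super-Apollonian continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We attach a class of Farey maps to a hyperbolic Coxeter polytope $P$ of finite
volume and any dimension. A point at infinity is reflected in one of the facets
that separate it from $P$, and this facet is selected by an arbitrary Borel
rule. Assuming that two facets lie on disjoint hyperplanes, we construct the
natural extension of every such map and show that a piecewise M\"obius
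bijection conjugates it to the billiard map of $P$. We deduce that the Farey map
is exact. If $\partial P$ has finite area, its natural extension is Bernoulli,
with an explicit entropy that does not depend on the rule. As an application, we
prove the conjecture of S.~Chaubey, E.~Fuchs, R.~Hines and K.~E.~Stange (2019)
that the super-Apollonian continued fractions are ergodic.
\end{abstract}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{{\it MSC2020:} Primary 11K50, 37A25; Secondary 20F55, 37D40, 52C26.}
\footnote[0]{{\it Keywords:} Farey map, natural extension, Coxeter polytope,
billiard, super-Apollonian group, complex continued fractions.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}
Our aim is to prove the ergodicity of the super-Apollonian continued fractions,
conjectured in~\cite{CFHS}, and to obtain it from a theory of Farey maps that
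works in every dimension. We first recall the one-dimensional model for the
argument.

The classical \emph{Farey map} sends $x\in[0,1]$ to $x/(1-x)$ if $x<1/2$, and to
$(1-x)/x$ otherwise. It carries out the continued fraction algorithm one
subtraction at a time. Its natural extension is obtained by letting the same
linear fractional transformations act on a second coordinate $y\le 0$, and it
preserves the measure $dx\,dy/(x-y)^2$; see S.~Ito~\cite{I}. The
$\alpha$-continued fractions can be slowed down in the same way. The resulting
planar domains are complicated when $\alpha$ is small. Nevertheless, K.~Dajani,
C.~Kraaikamp, H.~Nakada and R.~Natsui~\cite{DKNN}, continuing~\cite{Nat}, showed
that after the removal of repeated convergents each domain is a rearrangement of
Ito's. Translating one part by $(1,1)$ and fixing the rest conjugates the two
natural extensions, and statistical information then passes between the
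algorithms through a common induced map. This is the idea that we take
from~\cite{DKNN}: \emph{at the slow level, different algorithms have the same
natural extension, up to a map that acts piecewise by elements of the group.}

In the complex plane, consider the four mutually tangent discs
\begin{align*}
C_1&=\{\operatorname{Im}z<0\}, & C_2&=\{\operatorname{Im}z>1\},\\
C_3&=\{|z-\tfrac i2|<\tfrac12\}, & C_4&=\{|z-1-\tfrac i2|<\tfrac12\},
\end{align*}
and their duals
\begin{align*}
C_1^\perp&=\{|z-\tfrac12-i|<\tfrac12\}, & C_2^\perp&=\{|z-\tfrac12|<\tfrac12\},\\
C_3^\perp&=\{\operatorname{Re}z>1\}, & C_4^\perp&=\{\operatorname{Re}z<0\}.
\end{align*}
Let $r_j$ and $r_j^\perp$ be the inversions in the boundaries of $C_j$ and
$C_j^\perp$. They generate the \emph{super-Apollonian group} of~\cite{GLMWY}.
S.~Chaubey, E.~Fuchs, R.~Hines and K.~E.~Stange~\cite{CFHS} studied the map
\begin{equation}\label{eq:TB}
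T_B(z)=\begin{cases}
r_j(z), & \text{if $z\in C_j$};\\
r_j^\perp(z), & \text{if $z\in C_j^\perp\setminus(C_1\cup\dots\cup C_4)$},
\end{cases}
\end{equation}
and the map $T_A$ in which the two quadruples exchange their roles. These maps
compute Gaussian rational approximations of $z$, and they give a reduction
algorithm for Lorentz quadruples. An invertible extension and an invariant
measure were found in~\cite{CFHS}, and the measure was conjectured to be ergodic.
To our knowledge the conjecture has remained open.

The eight circles bound the faces of a right-angled ideal octahedron in $\Hy^3$,
which suggests the following generalization. Let $P\subset\Hy^d$, $d\ge2$, be a
\emph{Coxeter polytope}, i.e., a convex polytope of finite volume whose dihedral
angles are submultiples of $\pi$. Let $S$ be the set of reflections in its
facets, $H_s$ the mirror of $s\in S$, and $W$ the group generated by $S$. A
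\emph{rule} is a Borel map $\sigma$ that assigns to almost every point $x$ of the
sphere at infinity $\Sigma$ a reflection $s\in S$ such that $H_s$ separates $x$
from $P$. We call
\[
F(x)=\sigma(x)x
\]
a \emph{Farey map of $P$}, and we put
\[
\hat F(x,y)=(\sigma(x)x,\sigma(x)y),\qquad
d\lambda=\frac{dm(x)\,dm(y)}{|x-y|^{2(d-1)}},
\]
where $m$ is Lebesgue measure on $\Sigma$. No Markov property and no regularity
is required of $\sigma$. We make one assumption on $P$:
\begin{equation}\tag{$*$}\label{eq:star}
\text{there are $a,b\in S$ with $H_a\cap H_b=\emptyset$.}
\end{equation}
The two hyperplanes are allowed to touch at infinity. Condition~\eqref{eq:star}
holds for every right-angled $P$, since otherwise $W$ would be finite. It also
holds for the triangle of $\mathrm{PGL}(2,\Z)$. Among compact polytopes it fails
only for the simplices and for seven polytopes of Esselmann; see~\cite{FT}.

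In \S2 we show that~\eqref{eq:star} produces chambers through which every rule
has to pass. In \S3 we use them to construct the natural extension of $F$ and to
conjugate it to the billiard map of $P$ (Theorems~\ref{thm:iso}
and~\ref{thm:ext}). In \S4 we prove that $F$ is exact (Theorem~\ref{thm:exact}).
If the area $|\partial P|$ is finite, which is automatic for $d\ge3$, we show
that the natural extension is Bernoulli with entropy $(d-1)\kappa(P)$, where
\begin{equation}\label{eq:kappa}
\kappa(P)=\frac{d\,\omega_d}{\omega_{d-1}}\cdot\frac{\vol(P)}{|\partial P|}
\end{equation}
and $\omega_k$ is the volume of the Euclidean unit $k$-ball
(Theorem~\ref{thm:bern}). In \S5.1 we deduce the conjecture of~\cite{CFHS}, and
in \S5.2 we find the growth rate of the denominators.

Several earlier results are close to ours. For $d=2$, piecewise M\"obius
conjugacies between the natural extension of a boundary map and a geometric
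cross-section go back to C.~Series~\cite{Se} and to R.~Adler and
L.~Flatto~\cite{AF}. A.~Abrams and S.~Katok~\cite{AK} extended them to certain
families of boundary maps of surface groups, and for such maps the case $d=2$ of
the entropy formula is due to Abrams, Katok and I.~Ugarcovici~\cite{AKU}. For
$d=3$, the maps $T_A$ and $T_B$ are reflective versions of the algorithm of
A.~L.~Schmidt, whose ergodic theory was developed by Schmidt~\cite{Sch} and
Nakada~\cite{Nak} using its Markov structure. A.~Lukyanenko and
J.~Vandehey~\cite{LV} proved ergodicity for a class of uniformly expanding
continued fractions in higher dimensions by marking places along a geodesic, and
our gates play a similar role. Their theorem does not apply to $T_B$, which has
indifferent fixed points. Finally, pairs of disjoint mirrors were used by
A.~Kolpakov and A.~Talambutsa~\cite{KT}, under a stronger hypothesis
than~\eqref{eq:star}, to prove that the normal form automata of $W$ are
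primitive.

\section{Basic properties of the Farey maps of $P$}
We work in the ball model, with the centre $o$ in the interior of $P$, and we
write $\rho$ for the hyperbolic distance. The following facts are standard;
see~\cite{V}. The \emph{chambers} $wP$, $w\in W$, tile $\Hy^d$, and we identify
$w$ with $wP$. The \emph{walls} $wH_s$ form a locally finite family. The adjacent
chambers $w$ and $ws$ are separated by the single wall $wH_s$. The word length
$\ell(w)$ is the number of walls separating $w$ from $1$, and $\ell \bmod 2$ is a
homomorphism.

Let $\Sigma_0$ be the set of points of $\Sigma$ that lie on the boundary of no
wall. It is $W$-invariant and has full measure. For $z\in W\cup\Sigma_0$ we put
\[
\Des(z)=\{s\in S : H_s\text{ separates $z$ from $P$}\}.
\]
This set is empty only for $z=1$, because the ideal vertices of $P$ lie on walls.
From now on we fix a rule, i.e., a Borel map $\sigma:\Sigma_0\to S$ with
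$\sigma(x)\in\Des(x)$. Since $F$ and $\hat F$ act piecewise by elements of $W$,
images and preimages of null sets under these maps are null.

A sequence $(w_n)$ of successively adjacent chambers is a \emph{gallery toward}
$x\in\Sigma_0$ if, for each $n$, the wall between $w_n$ and $w_{n+1}$ separates
$w_n$ from $x$. An example is the \emph{$\sigma$-path} from $w$ toward $x$,
defined by
\begin{equation}\label{eq:path}
w_0=w,\qquad w_{n+1}=w_n\,\sigma(w_n^{-1}x).
\end{equation}
It is the image under $w$ of the $\sigma$-path from $1$ toward $w^{-1}x$. We
denote the $\sigma$-path from $1$ toward $x$ by $(w_n(x))$. Thus $w_n(x)$ is the
product of the \emph{digits} $\sigma(x),\sigma(Fx),\dots,\sigma(F^{n-1}x)$, and
$F^nx=w_n(x)^{-1}x$.

\begin{lem}\label{lem:conv}
A gallery $(w_n)_{n\ge0}$ toward $x$ crosses no wall twice, and $w_no\to x$.
\end{lem}

\begin{proof}
After crossing a wall, the gallery is on the same side of it as $x$, so it cannot
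cross it again. Hence $n$ walls separate $w_0o$ from both $w_no$ and $x$. Each of
them contains a segment joining a point of $[w_0o,w_no]$ to a point of the ray
$[w_0o,x)$. If the angle at $w_0o$ between $w_no$ and $x$ is at least $\theta>0$,
such a segment passes within a distance of $w_0o$ that depends only on $\theta$.
By local finiteness this bounds $n$. So the angle tends to $0$. As the chambers
$w_n$ are distinct, we also have $\rho(w_0o,w_no)\to\infty$.
\end{proof}

For $s\in S$, let $O_s$ be the open set of points of $\Hy^d\cup\Sigma$ that lie
strictly beyond $H_s$, as seen from $P$, and strictly on the side of $P$ of every
other $H_t$, $t\in S$. Then $\Des(w)=\{s\}$ if and only if $wo\in O_s$. We put
\[
U_s=O_s\cap\Sigma_0=\{x\in\Sigma_0:\Des(x)=\{s\}\}.
\]
The set $O_s$ meets $\Sigma$, so that $m(U_s)>0$. Indeed, in the hyperboloid
model $P$ is given by inequalities $\langle\,\cdot\,,e_t\rangle\le0$, where the
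unit normals satisfy $\langle e_s,e_t\rangle\le0$ for $s\ne t$. If $p$ is an
interior point of the facet of $s$, the null vector $p+e_s$ represents a point
of~$O_s$.

We now fix $a$ and $b$ as in~\eqref{eq:star}. The half-spaces beyond $H_a$ and
beyond $H_b$ are disjoint. Everything below rests on the next observation.

\begin{lem}\label{lem:gate}
If $\Des(w)=\{b\}$ and $x\in U_a$, then every gallery from $w$ toward $x$ passes
through the chamber $1$.
\end{lem}

\begin{proof}
For $s\in S\setminus\{a,b\}$, both $w$ and $x$ are on the side of $P$ of the wall
$H_s$, so the whole gallery stays on that side. The gallery starts beyond $H_b$,
and by Lemma~\ref{lem:conv} it is eventually beyond $H_a$. Let $w'$ be its first
chamber that is not beyond $H_b$. The preceding chamber is beyond $H_b$, hence
not beyond $H_a$, and only the wall $H_b$ separates it from $w'$. Therefore
$\Des(w')=\emptyset$ and $w'=1$.
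\end{proof}

\begin{lem}\label{lem:branch}
If $\Des(g^{-1})=\{b\}$ and $x\in U_a$, then
\[
F^{\ell(g)}(gx)=x\qquad\text{and}\qquad\Des(gx)\subset\Des(g).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:gate} to $w=g^{-1}$ and translate by $g$. We find that every
gallery from $1$ toward $gx$ passes through $g$. As it crosses no wall twice, it
does so after $\ell(g)$ steps. For the $\sigma$-path this is the first assertion.
If $s\in\Des(gx)$, there is such a gallery whose first step crosses $H_s$. This
wall is not crossed again, so it separates $1$ from $g$.
\end{proof}

Both lemmas remain true when $a$ and $b$ are exchanged. We put
\[
M=\{g\in W:\Des(g)=\{a\},\ \Des(g^{-1})=\{b\}\}.
\]
By Lemma~\ref{lem:branch}, for $g\in M$ we have
\begin{equation}\label{eq:M}
gU_a\subset U_a,\qquad g^{-1}U_b\subset U_b,\qquad
F^{\ell(g)}\circ g=\mathrm{id}\ \text{ on }U_a .
\end{equation}
So the elements of $M$ are inverse branches shared by all Farey maps of $P$.

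\begin{lem}\label{lem:aper}
There are $g,g'\in M$ with $\ell(g')=\ell(g)+1$.
\end{lem}

\begin{proof}
The reflections $a$ and $b$ generate an infinite dihedral group. For $k\ge1$ the
element $(ab)^k$ has a unique reduced word, so it belongs to $M$ and has length
$2k$. It remains to find an element of $M$ of odd length.

Since $W$ is a lattice, the pairs of fixed points of its loxodromic elements are
dense in $\Sigma\times\Sigma$. Choose such an element $\gamma$ with attracting
point $\gamma^+\in O_a$ and repelling point $\gamma^-\in O_b$. There is $s\in S$
with $s\gamma^+\ne\gamma^-$, for otherwise the subgroup of elements of even
length, which is a lattice, would fix $\gamma^+$. Then also
$s\gamma^-\neq\gamma^+$, and the north--south dynamics of $\gamma$ gives
\[
\gamma^ns\gamma^no\to\gamma^+,\qquad\gamma^{-n}s\gamma^{-n}o\to\gamma^- .
\]
Thus $\gamma^ns\gamma^n\in M$ for large $n$, and its length is odd.
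\end{proof}

\section{The natural extension of $F$}
We regard a pair $(x,y)$ of distinct points of $\Sigma$ as the geodesic from $y$
to $x$. The group $W$ acts diagonally on pairs and preserves $\lambda$. The
Liouville measure is a constant multiple of the product of $\lambda$ and arc
length, and by Hopf's theorem the geodesic flow on $W\backslash T^1\Hy^d$ is
ergodic for it; see~\cite{Ni}.

For almost every $(x,y)$ we have $x,y\in\Sigma_0$, and the geodesic meets no
intersection of two distinct walls. We consider only such pairs. The chambers met
by the geodesic then form the \emph{cutting gallery} $(c_j)_{j\in\Z}$, whose
indexing is defined up to a shift. It is a gallery toward $x$, and read backwards
it is a gallery toward $y$. We put
\[
R=U_a\times U_b,
\]
and we call $g\in W$ a \emph{gate} of $(x,y)$ if $g^{-1}(x,y)\in R$.

Every gate belongs to the cutting gallery. Indeed, if $g$ is a gate, then
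$g^{-1}c_jo\in O_b$ for $j$ close to $-\infty$, by Lemma~\ref{lem:conv}, and
Lemma~\ref{lem:gate} applies. In particular the geodesics in $R$ pass through the
interior of $P$. Since $\lambda(R)>0$, we can fix a closed ball $K$ inside the
interior of $P$ such that the unit vectors based in $K$ and tangent to a geodesic
in $R$ have positive Liouville measure. We call a gate $g$ \emph{good} if the
geodesic meets $gK$.

Let $X_0$ be the set of pairs that have infinitely many good gates in both
directions. It is a $W$-invariant Borel set. A geodesic with end points in
$\Sigma_0$ spends a finite time in each chamber, so Hopf's theorem shows that
$X_0$ has full measure. For $(x,y)\in X_0$ we list all gates as $(g_k)_{k\in\Z}$,
in the order in which they occur in the cutting gallery.

\begin{lem}\label{lem:merge}
Let $(x,y)\in X_0$.
\begin{enumerate}
\item[($i$)] If $k<l$, then $g_k^{-1}g_l\in M$, and every gallery from $g_k$
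toward $x$ passes through $g_l$.
\item[($ii$)] If $w\in W$ and $k$ is large enough, then $\Des(g_k^{-1}w)=\{b\}$,
and every gallery from $w$ toward $x$ passes through $g_k$.
\end{enumerate}
\end{lem}

\begin{proof}
($i$) A wall that separates $g_k$ from $g_l$ separates $g_k$ from $x$, and $g_l$
from $y$. Hence $\Des(g_k^{-1}g_l)\subset\{a\}$ and
$\Des(g_l^{-1}g_k)\subset\{b\}$. Neither set is empty. Now apply
Lemma~\ref{lem:gate} to $g_l^{-1}g_k$ and $g_l^{-1}x$.

($ii$) Suppose that $k>0$ and that $\Des(g_k^{-1}w)$ contains some $s\ne b$. The
wall $g_kH_s$ separates $g_k$ from $w$, but by ($i$) it does not separate $g_k$
from $g_0$. So it is one of the finitely many walls $H$ that separate $g_0$ from
$w$. For each of these we have $\rho(g_ko,H)\to\infty$, because
$g_ko\to x\in\Sigma_0$. On the other hand, $\rho(g_ko,g_kH_s)=\rho(o,H_s)$ is
bounded. Hence this happens for only finitely many $k$. Also $g_k\neq w$ for
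large $k$, and we conclude by Lemma~\ref{lem:gate}.
\end{proof}

Let $(x,y)\in X_0$. By ($i$), the $\sigma$-path from $g_k$ toward $x$ reaches
$g_{k+1}$. It takes $\ell(g_k^{-1}g_{k+1})$ steps to do so, and so does the
cutting gallery, since neither crosses a wall twice. Joining these pieces, we
obtain the \emph{$\sigma$-gallery} $(f_j)_{j\in\Z}$ of $(x,y)$, indexed in such a
way that
\begin{equation}\label{eq:sync}
f_{j+1}=f_j\,\sigma(f_j^{-1}x)\ \text{ for all $j$},\qquad
f_j=c_j\ \text{ whenever $c_j$ is a gate}.
\end{equation}
The construction is equivariant: the two galleries of $w(x,y)$ are $(wc_j)$ and
$(wf_j)$. We define the Borel sets
\begin{align*}
V&=\{(x,y)\in X_0: c_j=1\text{ for some }j\},\\
\Omega&=\{(x,y)\in X_0: f_j=1\text{ for some }j\}.
\end{align*}
In both cases $j$ is unique, and $R\cap X_0\subset V\cap\Omega$.

The set $V$ consists of the geodesics in $X_0$ that cross $P$, and it does not
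depend on the rule. If $(x,y)\in V$ leaves $P$ through the facet of $s$, we put
$\Phi(x,y)=(sx,sy)$. This is the \emph{billiard map} of $P$. The geodesic flow on
$W\backslash T^1\Hy^d$ is the special flow over $(V,\Phi,\lambda)$ whose roof
function is the length of the chord in $P$. Hence $\Phi$ is an ergodic,
$\lambda$-preserving bijection of $V$. Santal\'o's formula~\cite{Sa} gives
\begin{equation}\label{eq:mass}
\lambda(V)=2^{1-d}\omega_{d-1}|\partial P|,
\end{equation}
and if this is finite, the mean length of a chord is the number $\kappa(P)$
from~\eqref{eq:kappa}.

For $(x,y)\in\Omega$ we index the galleries so that $f_0=1$, and we define
\[
\psi(x,y)=c_0^{-1}(x,y).
\]

\begin{thm}\label{thm:iso}
The map $\psi$ is a $\lambda$-preserving bijection from $\Omega$ onto $V$, and
$\psi\circ\hat F=\Phi\circ\psi$ on $\Omega$. In particular, $\hat F$ is an
ergodic $\lambda$-preserving bijection of $\Omega$, and the systems
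$(\Omega,\hat F,\lambda)$ belonging to different rules are metrically isomorphic.
\end{thm}

\begin{proof}
Let $(x,y)\in\Omega$. The galleries of $\psi(x,y)$ are $(c_0^{-1}c_j)$ and
$(c_0^{-1}f_j)$, so $\psi(x,y)\in V$. For a pair in $V$, indexed so that $c_0=1$,
define $\psi'(x,y)=f_0^{-1}(x,y)$. By equivariance, $\psi'$ maps $V$ into
$\Omega$ and is inverse to $\psi$. There is a countable Borel partition of
$\Omega$ on each piece of which $\psi$ is an element of $W$. Hence the bijection
$\psi$ preserves $\lambda$.

By~\eqref{eq:sync} we have $\hat F(x,y)=f_1^{-1}(x,y)$. The galleries of this
pair are $(f_1^{-1}c_j)$ and $(f_1^{-1}f_j)$, so it lies in $\Omega$, and
\[
\psi(\hat F(x,y))=(f_1^{-1}c_1)^{-1}f_1^{-1}(x,y)
=(c_0^{-1}c_1)^{-1}c_0^{-1}(x,y)=\Phi(\psi(x,y)).\qedhere
\]
\end{proof}

Let $\mu$ be the projection of $\lambda|_\Omega$ to the first coordinate.

\begin{thm}\label{thm:ext}
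The measure $\mu$ is $\sigma$-finite, absolutely continuous and $F$-invariant,
and $(\Omega,\hat F,\lambda)$ is the natural extension of $(\Sigma,F,\mu)$.
Moreover:
\begin{enumerate}
\item[($i$)] for every $(x,y)\in X_0$ we have $\hat F^n(x,y)\in\Omega$ for all
large $n$;
\item[($ii$)] if $0<\lambda(E)<\infty$ and $\hat F$ maps $E$ bijectively onto
itself up to null sets, then $E=\Omega$ up to a null set.
\end{enumerate}
\end{thm}

\begin{proof}
Invariance and absolute continuity follow from Theorem~\ref{thm:iso}. Let
$(x,y)\in\Omega$, with $f_0=1$. The $\sigma$-gallery crosses no wall twice, and
it contains the gates, which tend to $y$ as $k\to-\infty$. So, read backwards, it
is a gallery toward $y$. In particular the wall $H_{\sigma(x)}$ separates $x$
from $y$. For fixed $x$ this bounds $|x-y|$ from below, so the density of $\mu$
is finite everywhere on $\Sigma_0$.

The first coordinates of the points $\hat F^{-n}(x,y)$, $n\ge0$, determine the
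chambers $f_{-n}$ by~\eqref{eq:sync}, and hence $y=\lim f_{-n}o$. Thus they
separate the points of $\Omega$, and the extension is the natural one.

By Lemma~\ref{lem:merge}($ii$), $w_n(x)$ is a gate of $(x,y)$ for some $n$. Then
$\hat F^n(x,y)\in R\cap X_0\subset\Omega$, which gives ($i$). In ($ii$), the map
$\hat F$ preserves the finite measure $\lambda|_E$. By ($i$), no point of
$(E\setminus\Omega)\cap X_0$ returns infinitely often to $E\setminus\Omega$. So
this set is null by Poincar\'e's recurrence theorem, and ergodicity shows that
$\Omega\setminus E$ is null too.
\end{proof}

The next proposition shows that the map induced by $\hat F$ on the rectangle $R$
does not depend on the rule, and that its branches are full. It is our
counterpart of the Gauss map.

\begin{prop}\label{prop:gauss}
Let $(x,y)\in R\cap X_0$, so that $1$ is a gate. The gates after $1$ are the
$g\in M$ with $g^{-1}x\in U_a$. The gates before $1$ are the $g\in M^{-1}$ with
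$g^{-1}y\in U_b$. Each of the two families is ordered by length.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:merge}($i$), the gates after $1$ lie in $M$ and those before
$1$ lie in $M^{-1}$. These two sets are disjoint, and $\ell(c_j)=|j|$ if $c_0=1$.
Conversely, if $g\in M$ and $g^{-1}x\in U_a$, then $g^{-1}y\in U_b$
by~\eqref{eq:M}, so $g$ is a gate. The case $g\in M^{-1}$ is symmetric.
\end{proof}

\begin{rem}{\rm
Lemma~\ref{lem:merge}($ii$) also gives a metric form of Serret's theorem. For
almost every $x$ and every $w\in W$, the $\sigma$-paths from $1$ and from
$w^{-1}$ toward $x$ meet, so the digit sequences of $x$ and $wx$ have a common
tail.\hfill$\triangle$}
\end{rem}

\section{Exactness and the Bernoulli property}
A Borel set is a \emph{tail set} if for every $n$ it is the preimage of a Borel
set under $F^n$. The map $F$ is \emph{exact} with respect to $m$ if every tail
set is null or has null complement. The last step of the following proof is the
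intersection criterion of T.~Miernowski and A.~Nogueira~\cite{MN}.

\begin{thm}\label{thm:exact}
Every Farey map of a Coxeter polytope satisfying~\eqref{eq:star} is ergodic and
exact with respect to Lebesgue measure.
\end{thm}

\begin{proof}
Suppose that $F^{-1}E=E$ up to a null set. Then $E\times\Sigma$ is invariant
under $\hat F$ up to a null set. By Theorem~\ref{thm:iso} we may assume, after
passing to the complement of $E$ if necessary, that $(E\times\Sigma)\cap\Omega$
is null. By Theorem~\ref{thm:ext}($i$), almost every point of $E\times\Sigma$ is
mapped into this null set by some iterate of $\hat F$. Hence $m(E)=0$, and $F$ is
ergodic.

Next we claim that
\begin{equation}\label{eq:claim}
m(E\cap F^{-1}E)>0\quad\text{for every tail set $E$ with $m(E)>0$}.
\end{equation}
The hyperbolic Poisson integral of $1_E$ takes the value $m(w^{-1}E)/m(\Sigma)$
at the point $wo$. By Fatou's theorem, it has non-tangential limit $1$ at almost
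every $x\in E$. Choose such an $x$ for which there is a $y$ with $(x,y)\in X_0$.
If $h$ runs through the good gates of $(x,y)$ in the forward direction, then $ho$
tends to $x$ at a bounded distance from the geodesic. Hence
$m(\Sigma\setminus h^{-1}E)\to0$. Moreover $\Des(h^{-1})=\{b\}$ eventually, by
Lemma~\ref{lem:merge}($ii$) with $w=1$.

Take $g,g'$ from Lemma~\ref{lem:aper}. For a good gate $h$ far enough along, the
set
\[
E_0=\{u\in U_a: hgu\in E\text{ and }hg'u\in E\}
\]
has positive measure. Put $n=\ell(h)+\ell(g)$. For $u\in E_0$,
Lemma~\ref{lem:branch} and~\eqref{eq:M} give
\[
F^{n}(hgu)=u=F^{n+1}(hg'u).
\]
So $F(hg'u)$ has the same image under $F^n$ as the point $hgu$ of the tail set
$E$, and therefore lies in $E$. Thus $hg'E_0\subset E\cap F^{-1}E$, which
proves~\eqref{eq:claim}.

Now let $E$ be any tail set. Then $E\setminus F^{-1}E$ is a tail set that is
disjoint from its own preimage, so it is null by~\eqref{eq:claim}. The same
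applies to the complement of $E$. Hence $F^{-1}E=E$ up to a null set, and
ergodicity finishes the proof.
\end{proof}

For a stationary process $(Z_j)_{j\in\Z}$, let $\beta(n)\in[0,1]$ be the total
variation distance between the joint law of $(Z_j)_{j<0}$ and $(Z_j)_{j\ge n-1}$
and the product of their laws. We use two known results. First, if the process is
mixing in the sense of ergodic theory, then either $\beta(n)=1$ for all $n\geq 1$
or $\beta(n)\to0$; see~\cite[\S4]{Br}. Second, a finite-valued process with
$\beta(n)\to0$, i.e., a weak Bernoulli process, is isomorphic to a Bernoulli
shift~\cite{FO}.

\begin{thm}\label{thm:bern}
Suppose that $P$ satisfies~\eqref{eq:star}, and that $d\ge3$ or $P$ is compact.
Then $\mu(\Sigma)=2^{1-d}\omega_{d-1}|\partial P|<\infty$, and
$\bar\mu=\mu/\mu(\Sigma)$ is the only absolutely continuous $F$-invariant
probability measure. The natural extension of $(F,\bar\mu)$, and hence also the
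billiard map of $P$, is isomorphic to a Bernoulli shift of entropy
$(d-1)\kappa(P)$.
\end{thm}

\begin{proof}
The facets have finite area, and the value of $\mu(\Sigma)$ follows from
Theorem~\ref{thm:iso} and~\eqref{eq:mass}. For a bounded Borel function
$\varphi$, the set on which
\begin{equation}\label{eq:birk}
\frac1N\sum_{n=0}^{N-1}\varphi(F^nx)\to\int\varphi\,d\bar\mu
\end{equation}
is $F$-invariant and has full $\bar\mu$-measure. By Theorem~\ref{thm:exact} it
has full Lebesgue measure. Integrating~\eqref{eq:birk} against any absolutely
continuous invariant probability measure gives the uniqueness.

The geodesic flow has entropy $d-1$ for the normalized Liouville measure. This
follows from~\cite{OP}, applied to a finite manifold cover of
$W\backslash\Hy^d$. By Abramov's formula, $\Phi$ has entropy $(d-1)\kappa(P)$.

It remains to show that $\Phi$ is Bernoulli. It is mixing, because it is
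isomorphic to the natural extension of the exact system $(F,\bar\mu)$. Fix a
reduced word for each element of $M$. Let $(x,y)\in V$, with $c_0=1$. Whenever
$c_j$ and $c_{j'}$ are consecutive gates, write the fixed word of
$c_j^{-1}c_{j'}$ in the positions $j,\dots,j'-1$, and mark its first letter. This
defines a stationary process $Z_j=Z_0\circ\Phi^j$ with values in
$S\times\{0,1\}$. If position $j$ is marked, the process determines all gates of
$\Phi^j(x,y)$. By Lemma~\ref{lem:conv} it determines $\Phi^j(x,y)$, and hence
$(x,y)$. So the process generates.

The letter $Z_0$ is marked exactly on $R$. There, by
Proposition~\ref{prop:gauss}, the future $(Z_j)_{j\ge0}$ is a function of $x$
alone, and the past $(Z_j)_{j<0}$ is a function of $y$ alone. Since $\lambda|_R$
is equivalent to $m|_{U_a}\times m|_{U_b}$, the restriction of the joint law of
past and future to the event $R$ is equivalent to the product of its two
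marginals. These marginals are dominated by the laws of the past and of the
future. Thus the joint law and the product law are not mutually singular, i.e.,
$\beta(1)<1$. The two results quoted above now apply.
\end{proof}

\begin{rem}{\rm
If $d=2$ and $P$ has an ideal vertex, then $\mu$ is infinite, as it is for the
classical Farey map. Theorems~\ref{thm:iso}--\ref{thm:exact} include this case.
We do not know whether the theorems hold for all rules when~\eqref{eq:star}
fails, for example for compact simplices.\hfill$\triangle$}
\end{rem}

\section{Some applications}
From now on $P$ is the right-angled ideal octahedron determined by the eight
discs of \S1. Its vertices are $0$, $1$, $i$, $1+i$, $(1+i)/2$ and $\infty$. We
identify $\Sigma$ with $\C\cup\{\infty\}$, so that $\lambda$ has density
$|x-y|^{-4}$. Condition~\eqref{eq:star} holds with $a=r_1$ and $b=r_2$. The
volume of $P$ is $4G$, where $G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}$ is Catalan's
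constant, and its boundary consists of eight ideal triangles. Hence
\[
\kappa(P)=4\cdot\frac{4G}{8\pi}=\frac{2G}{\pi}.
\]

\subsection{The super-Apollonian continued fractions}
The maps $T_B$ and $T_A$ are Farey maps of $P$. Their rules $\sigma_B$ and
$\sigma_A$ give priority to the $r_j$ and to the $r_j^\perp$, respectively. We
recall the invertible extension of $T_B$ from~\cite{CFHS}, in our notation; for
$T_A$ one exchanges the two quadruples.

For $s\in S$ put $X_s=\{\sigma_B=s\}$ and $Y_s=\{\sigma_A=s\}$. Thus
$X_{r_j}=C_j$ and $Y_{r_j^\perp}=C_j^\perp$, while $X_{r_j^\perp}$ and $Y_{r_j}$
are ideal triangles inscribed in $C_j^\perp$ and $C_j$. We write $s\to t$ if
$s\ne t$ and $(s,t)$ is not of the form $(r_j^\perp,r_k)$ with $j\ne k$. The
circles $\partial C_j$ and $\partial C_k^\perp$ are orthogonal for $j\ne k$, and
the discs $C_j$ and $C_j^\perp$ are disjoint. So, up to null sets,
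\[
sX_s=\bigcup_{t:\,s\to t}X_t,\qquad tY_t=\bigcup_{s:\,s\to t}Y_s .
\]
It follows that the set
\[
E=\bigcup_{s\to t}X_t\times Y_s=\bigcup_{t\in S}X_t\times tY_t
=\bigcup_{t\in S}tX_t\times Y_t
\]
is mapped bijectively onto itself by $\hat T_B$. Let $\mu_B$ be the projection of
$\lambda|_E$ to the first coordinate. It is equivalent to $m$.

\begin{thm}\label{thm:apol}
The systems $(T_B,\mu_B)$ and $(E,\hat T_B,\lambda)$ are ergodic. More precisely,
$T_B$ is exact, and $\mu_B/(2\pi^2)$ is its only absolutely continuous invariant
probability measure. The extension $(E,\hat T_B,\lambda)$ is isomorphic to the
billiard map of the octahedron, and it is Bernoulli with entropy
$4G/\pi=1.1662\ldots$. For almost every $z$, each block of digits occurs with
frequency equal to the normalized $\mu_B$-measure of its cylinder; in particular,
each digit has frequency $1/8$. The same holds for~$T_A$.
\end{thm}

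\begin{proof}
After applying $t$ and exchanging the coordinates if necessary, the rectangle
$X_t\times tY_t$ is the product of an ideal triangle and the exterior of its
circumscribed disc. For $|x|<1$ we have
\[
\int_{|y|>1}\frac{dm(y)}{|x-y|^4}=\frac{\pi}{(1-|x|^2)^2},
\]
which is $\pi/4$ times the density of hyperbolic area. So each of the eight
rectangles has measure $\pi^2/4$, and $\lambda(E)=2\pi^2$. By
Theorem~\ref{thm:ext}($ii$) we have $E=\Omega$ up to a null set, and hence
$\mu_B=\mu$. The assertions now follow from Theorems~\ref{thm:iso},
\ref{thm:exact} and~\ref{thm:bern}, together with~\eqref{eq:birk}.
\end{proof}

This proves the conjecture of~\cite{CFHS}. Note that the mass $2\pi^2$, computed
here from the rectangles, agrees with the value given by~\eqref{eq:mass}.

\subsection{Growth of the denominators}
Let $F$ be any Farey map of the octahedron. Each element of $S$ is a linear
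fractional transformation in $\bar\zeta$ given by a matrix in
$\mathrm{GL}(2,\Z[i])$. So $w_n(z)$ acts on $\zeta$ or $\bar\zeta$ by a matrix
\[
\begin{pmatrix}p_n&p_n'\\ q_n&q_n'\end{pmatrix}\in\mathrm{GL}(2,\Z[i]).
\]
The reduced fractions $p_n/q_n$ and $p_n'/q_n'$ are the images of $\infty$ and
$0$, and thus vertices of the $n$-th octahedron on the way to $z$. We put
$Q_n=\max(|q_n|,|q_n'|)$. The constant in the following L\'evy-type theorem also
appears in Nakada's work~\cite{Nak} on Schmidt's algorithm.

\begin{thm}\label{thm:levy}
For every rule, and in particular for $T_A$ and $T_B$, we have
\[
\lim_{n\to\infty}\frac1n\log Q_n=\frac G\pi\qquad\text{for almost every $z$}.
\]
\end{thm}

\begin{proof}
Apply the ergodic theorem to $\Phi$. For almost every $(z,y)$, the geodesic
enters the chamber $c_j$ at time $\kappa(P)j+o(j)$, and the indices $j>0$ for
which $c_j$ is a good gate have a positive density. At these indices we have
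$f_j=c_j$, and the geodesic passes at a bounded distance from $f_jo$. Hence
\[
\rho(o,f_jo)=\kappa(P)j+o(j)
\]
along these indices. The ratio of two consecutive such indices tends to $1$, and
$\rho(f_jo,f_{j+1}o)$ is bounded, so the estimate holds for all $j\to\infty$. By
Lemma~\ref{lem:merge}($ii$), there is $j_0$ such that $w_n(z)=f_{n+j_0}$ for all
large $n$. Therefore $\rho(o,w_n(z)o)/n\to\kappa(P)$.

In the upper half-space model, let $o'$ be the point at height $1$ above $0$. The
point $w_n(z)o'$ has height $(|q_n|^2+|q_n'|^2)^{-1}$, and it tends to $z\in\C$
by Lemma~\ref{lem:conv}. It follows that
\[
\rho(o,w_n(z)o)=\rho(o',w_n(z)o')+O(1)=2\log Q_n+O(1),
\]
and the limit is $\kappa(P)/2=G/\pi$.
\end{proof}

\end{document}
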